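# The Large-Sample Limit of Greedy Matching without Replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greedy nearest neighbor matching without replacement, usually with a fixed caliper, is a standard adjustment for confounding. Its probability limit has been unknown when treated units outnumber controls in part of the covariate space. We determine this limit. In random order, for any dimension, caliper and covariate densities, the matching converges to the unique solution of a continuum depletion problem. The result extends to scores fitted on the same sample. On a connected common support, the matched groups have the same limiting distribution if and only if the propensity score is constant or never exceeds one half. For log-Lipschitz densities, we bound the bias by a dimension-free multiple of the squared caliper. For propensity score matching, we give the limit in closed form in both random and largest-first order, and we prove root-$n$ asymptotic normality for a known score in random order. In an example, the conventional caliper leaves 0.9% of the initial imbalance in random order and 16% in largest-first order.

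## 1 Introduction

Many observational studies estimate a treatment effect by pair matching. Treated units are visited one at a time, and each takes the nearest unused control, provided that it lies within a caliper. The method goes back to Rubin (1973) and Cochran and Rubin (1973). It is commonly run on the logit of a fitted propensity score with a caliper of 0.2 standard deviations (Austin, 2011).

Wherever the propensity score exceeds one half, controls run out. Later treated units then reach into neighboring regions and use up the controls there as well. To our knowledge, it has remained unknown whether the resulting estimator converges, what its limit is, and which population it describes. In this paper, we answer these questions.

### 1.1 Matching when controls are plentiful

Most large-sample theory removes the competition for controls. Abadie and Imbens (2006) match with replacement, as do Kormos et al. (2023), who use a shrinking caliper. Abadie and Imbens (2012) and Abadie and Spiess (2022) match without replacement but let the treated fraction tend to zero. More recently, Jin (2026) studies when one-to-one matching balances covariates well enough to permit unadjusted inference.

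### 1.2 Matching when controls are scarce

The closest result is due to Sävje (2022). He derives the asymptotic bias of *optimal* matching on the known propensity score without a caliper, and identifies long chains of displaced matches as the main obstacle to analysis. Li and Greene (2013) propose matching weights as a weighting analogue of pair matching. Greedy algorithms and their orderings have been compared by simulation (Rubin, 1973; Austin, 2014).

The same algorithm is studied in online matching. Balkanski et al. (2023) and Yang and Yu (2026) bound its cost for uniformly distributed points, and Sentenac et al. (2023) derive a fluid limit on the line for a caliper of order $1/n$. In random order, the algorithm is also a random serial dictatorship. With finitely many object types, the large-market limit of that mechanism is the eating procedure of Bogomolnaia and Moulin (2001), as shown by Che and Kojima (2010).

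### 1.3 Proposed framework

We describe the limit through the time at which the controls at each location are exhausted. These times play the role of the cutoffs of Azevedo and Leshno (2016), and our uniqueness proof adapts a counting argument from stable matching to a continuum of object types. We also use the coupling known in online matching as the hybrid lemma (Gupta and Lewi, 2012). For the limit law, we construct a test function whose expected increment does not depend on the position of the depletion front.

Section 2 gives the limit and its bias in arbitrary dimension. Section 3 gives closed forms and a central limit theorem for propensity score matching. Section 4 works through an example, and Section 5 discusses the results. Proofs are in the appendices.

## 2 A continuum framework for greedy matching

### 2.1 Notation and assumptions

Let $(X_i,Z_i,Y_i)$, $i=1,\dots,n$, be independent and identically distributed, with treatment $Z\in\{0,1\}$ and $E|Y|<\infty$. Units are matched by Euclidean distance on a function $V\in\mathbb R^d$ of $X$. This includes scalar scores and Mahalanobis distance. We assume that $P(V\in\cdot\,,Z=z)$ has a density $f_z$ and that $\int\min(f_0,f_1)>0$. Write $e=f_1/(f_0+f_1)$, and let $\mu_z(v)$ and $\sigma_z^2(v)$ be the mean and variance of $Y$ given $V=v$ and $Z=z$.

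Each unit has a time $U_i\in[0,1]$. In *random order*, the times are uniform and independent of each other and of the data. In *largest-first order*, $d=1$ and $U_i$ is a fixed continuous, strictly decreasing function of $V_i$.

Fix a caliper $\delta\in(0,\infty]$. In order of time, each treated unit takes the nearest unused control within distance $\delta$, and is discarded if there is none. Ties are broken by index. With $M_i$ indicating that unit $i$ is matched and $N=\sum_iM_iZ_i$, the estimator is
$$\hat\tau=N^{-1}\sum_iM_i(2Z_i-1)Y_i .$$
The next condition allows the score and caliper to be estimated from the same sample.

**Condition F.** We have $V=BX$ with $X$ bounded. Some $d$ coordinates of $X$ have a bounded conditional density given $Z$ and the other coordinates, and the corresponding $d\times d$ block of $B$ is invertible. Matching uses $\hat BX_i$ and $\hat\delta$, where $(\hat B,\hat\delta)\to(B,\delta)$ in probability, with $\hat\delta=\infty$ if $\delta=\infty$.

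### 2.2 Identifying the limiting matching

Let $\nu$ be a finite measure on $\mathbb R^d\times[0,1]$ with atomless time marginal, and let $\rho_0$ be a finite measure on $\mathbb R^d$. In our problem, $\nu=P\{(V,U)\in\cdot\,,Z=1\}$ and $\rho_0(dy)=f_0(y)\,dy$. An isolated point $\partial$ represents being discarded. Put $c(x,y)=|x-y|$ and $c(x,\partial)=\delta$.

A *plan* is a measure $\pi$ on triples $(x,t,y)$, with $y\in\mathbb R^d\cup\{\partial\}$, whose $(x,t)$-marginal is $\nu$ and for which
$$\rho_s=\rho_0-\pi(t\le s,\ y\in\cdot\,)$$
is a nonnegative measure on $\mathbb R^d$ for every $s$. Thus $\rho_s$ describes the controls still unused at time $s$. Let $A_s$ be its support. The plan is *greedy* if
$$c(x,y)\le\min\{\delta,\operatorname{dist}(x,A_t)\}\qquad\pi\text{-a.e.}\tag{1}$$
The *depletion time* of a location is $T(y)=\sup\{t:y\in A_t\}$, with $\sup\emptyset=0$.

Let $h_1$ be the density of $\pi(x\in\cdot\,,y\ne\partial)$, and let $h_0$ be that of $\pi(y\in\cdot\,)$ on $\mathbb R^d$. They have a common mass $p$. For a greedy plan $p>0$, since otherwise the treated units in $A_0$ would violate (1). Let $\pi_n$ put mass $1/n$ on the location, time and partner location (or $\partial$) of each treated unit in the sample.

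**Theorem 1.** *A greedy plan exists in either order, and in random order it is unique. Whenever it is unique, $\pi_n\to\pi$ weakly almost surely, and for every integrable $\xi=\xi(X,Z,Y)$,*
$$\frac1n\sum_iM_i\xi_i\ \to\ \sum_{z=0}^1\int E(\xi\mid V=v,Z=z)\,h_z(v)\,dv\tag{2}$$
*in probability. In particular,*
$$\hat\tau\ \to\ \tau^*=\frac1p\int(\mu_1h_1-\mu_0h_0).\tag{3}$$
*Both (2) and (3) also hold for the fitted score and caliper under Condition F.*

The proof is in Appendix A. The random-order result needs no smoothness and no bound on $e$. In particular, it allows a misspecified score model.

### 2.3 Decomposing the asymptotic error

For a weight $w\geq 0$, put $\tau_w=\int(\mu_1-\mu_0)w/\int w$. This is a weighted average treatment effect when treatment is unconfounded given $V$. The choice $w=f_1$ gives the effect on the treated, and $w=m:=\min(f_0,f_1)$ gives the estimand of Li and Greene (2013). Using the two-part split of Barnard et al. (2024), we have
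$$\tau^*-\tau_w=\underbrace{\frac1p\int\mu_0(h_1-h_0)}_{\text{statistical bias}}+\underbrace{\tau_{h_1}-\tau_w}_{\text{estimand mismatch}} .$$
Let $q=\pi(y\notin\{x,\partial\})/p$ be the limiting fraction of inexact pairs. The next result controls both terms (proof in Appendix B).

**Theorem 2.** *Consider random order.*

*(a) We have $h_0=h_1$ almost everywhere if and only if $q=0$. If $q>0$, then $\int T(h_0-h_1)>0$.*

*(b) Suppose that $f_0$ and $f_1$ are positive on a connected open set $\Omega$ and vanish elsewhere. For every $\delta\in(0,\infty]$, $q=0$ if and only if $e\le1/2$ almost everywhere on $\Omega$ or $e$ is almost everywhere constant on $\Omega$.*

*(c) Suppose that $\log f_0$ and $\log f_1$ are $L$-Lipschitz on $\mathbb R^d$ and $\delta<\infty$. Then $q\le2L\delta$, and*
$$\Big|\frac1p\int\mu_0(h_1-h_0)\Big|\le2L\operatorname{Lip}(\mu_0)\,\delta^2,\qquad\Big\|\frac{h_1}{p}-\frac{m}{\int m}\Big\|_1\le8L\delta .$$

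Outside the two cases in (b), no fixed caliper makes $\hat\tau$ consistent for a weighted average effect over all outcome models. Indeed, the outcome $Y=T(V)$ has no treatment effect and gives $\tau^*<0$. Part (c) shows that the bias is nevertheless of second order in the caliper, with no explicit dependence on $d$.

## 3 Matching on the propensity score

### 3.1 Characterizing the matched population

**Condition M.** We have $d=1$. The densities $f_0,f_1$ are continuous and positive on a possibly unbounded interval $I=(l,r)$ and vanish elsewhere. The ratio $R=f_0/f_1$ is strictly decreasing and equals one at some $b\in I$.

Since $R=(1-e)/e$, monotonicity is automatic when $V$ is a strictly increasing function of the true propensity score. Put $\bar F_z(x)=\int_x^\infty f_z$, and for $a\in I$ define
$$G(a)=\int_a^{a+\delta}f_1,\qquad\kappa=\frac{f_1}{G},\qquad S(a)=\int_a^rR(s)\kappa(s)\exp\Big(-\int_a^s\kappa\Big)ds .$$
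Set $S(a)=S(l+)$ for $a\le l$. Define the *front* $a(t)=\sup\{a\in I:S(a)>t\}$, with $\sup\emptyset=l$.

**Theorem 3.** *Assume Condition M.*

*(a) In random order, the greedy plan matches $(x,t)$ to $x$ if $x<a(t)$, matches it to $a(t)$ if $l<a(t)\le x\le a(t)+\delta$, and otherwise discards it. Hence*
$$h_1(x)=f_1(x)\min\{1,S(x-\delta)\},\qquad h_0=f_0\,1\{S<1\}+f_1\,1\{S\ge1\}.$$

*(b) In largest-first order, the greedy plan is unique. Put*
$$Q(x)=\bar F_1(x)-\sup_{x'\ge x}\{\bar F_1(x')-\bar F_0(x'-\delta)\}_+ .$$
*Let $x_0$ be the largest $x\in(l,b]$ with $Q(x)\le\bar F_0(x)$, or $l$ if there is none. Then $(h_1,h_0)=(-Q',f_0)$ on $(x_0,r)$, and $h_1=h_0=f_1$ on $(l,x_0)$.*

The proof is in Appendix C. If $\delta=\infty$ and $P(Z=1)<1/2$, the two orders have the same bias, and it equals the bias that Sävje (2022) found for optimal matching. With a finite caliper the orders can differ substantially.

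### 3.2 Characterizing the sampling distribution

Suppose that $I$ is bounded and $S(l)>1$, so that some controls remain unused. Then $a^*=a(1)$ lies in $(l,b)$. For a given function $g$, consider the linear equation
$$G(a)W'(a)=f_1(a+\delta)\{g(a+\delta)-W(a)\},\tag{4}$$
whose right side is zero when $a+\delta\ge r$. Let $W$ be the continuous function that equals $\mu_0$ on $[l,a^*]$ and solves (4) on $[a^*,r]$ with $g=\mu_1-\tau^*$. Define
$$\psi=Z\big[\mu_1(V)-\tau^*-W\{V\wedge a(U)\}\big]1\{V\le a(U)+\delta\}+(1-Z)\{W(V)-\mu_0(V)\}.$$

**Theorem 4.** *Consider random order with a known score and fixed $\delta\in(0,\infty]$. Assume Condition M with $I$ bounded and $S(l)>1$. Suppose that $f_0,f_1$ extend to positive $C^1$ functions on $[l,r]$ with $R'<0$, that $\mu_0,\mu_1$ are Lipschitz, and that $Y$ is bounded. Then*
$$\sqrt n(\hat\tau-\tau^*)\ \Rightarrow\ \mathcal N\Big(0,\ \frac1{p^2}\Big\{E\psi^2+\int(\sigma_0^2h_0+\sigma_1^2h_1)\Big\}\Big).$$

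The proof is in Appendix D.

## 4 Application to an exponential model

Let $f_1(v)=e^{-v}/4$ and $f_0(v)=e^{-2v}/4$ for $v>-\log2$. The groups have equal size, $V$ is the logit of the propensity score, and the group means of $V$ differ by $1/2$. We compute the limiting difference $\Delta=p^{-1}\int v(h_1-h_0)\,dv$ after matching.

In random order, put $\eta=1-e^{-\delta}$. Then $\kappa=1/\eta$, $S(a)=e^{-a}/(1+\eta)$ and $p=(3+\eta^2)/8$. The inexact pairs have mass $\eta(1+\eta)/8$ and mean gap $1-\delta e^{-\delta}/\eta$. Therefore
$$\Delta_{\rm random}=\frac{(1+\eta)(\eta-\delta e^{-\delta})}{3+\eta^2}\sim\frac{\delta^2}6\qquad(\delta\to0).$$

In largest-first order, put $s=(1-e^{-2\delta})^{1/2}$. Then $Q(x)=e^{2\delta-2x}/8$ for $x\ge2\delta$, and $Q(x)=e^{-x}/4-e^{-2\delta}/8$ below that point. Also $x_0=-\log(1+s)$ and $p=(3+s^2)/8$. Integration by parts gives
$$\Delta_{\rm largest}=\frac1p\int_{x_0}^\infty(Q-\bar F_0)=\frac{s+s^2+(1-s^2)\log(1-s)}{3+s^2}\sim\frac\delta3\qquad(\delta\to0).$$

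A caliper of 0.2 pooled standard deviations is $\delta=0.2\sqrt{5/8}\approx0.158$, which gives the following limits.

| Order | $\Delta$ | Initial imbalance remaining | Treated units retained |
|---|---|---|---|
| Random | 0.0043 | 0.9% | 76% |
| Largest-first | 0.078 | 15.6% | 82% |

In largest-first order, the earliest treated units push the front a full caliper ahead, so many later pairs are separated by exactly $\delta$ in the limit. In random order, most treated units arrive while exact matches are still available or after the front has moved out of reach.

## 5 Discussion

Greedy matching has a deterministic limit even when controls are scarce. With a fixed caliper, that limit generally differs from the effect in the matched treated population, and it can depend on the matching order at first order in the caliper. Theorems 2 and 3 quantify this discrepancy from the distribution of the matching variable, without using outcomes.

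Our results have three limitations. The limit law covers a known scalar score in random order; for fitted scores and for $d\ge2$ we prove only convergence. Uniqueness in largest-first order is proved under Condition M. Finally, we do not treat algorithms that select the closest remaining pair first.

## References

Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. *Econometrica* 74, 235–267.

Abadie, A. and Imbens, G. W. (2012). A martingale representation for matching estimators. *JASA* 107, 833–843.

Abadie, A. and Spiess, J. (2022). Robust post-matching inference. *JASA* 117, 983–995.

Austin, P. C. (2011). Optimal caliper widths for propensity-score matching when estimating differences in means and differences in proportions in observational studies. *Pharmaceutical Statistics* 10, 150–161.

Austin, P. C. (2014). A comparison of 12 algorithms for matching on the propensity score. *Statistics in Medicine* 33, 1057–1069.

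Azevedo, E. M. and Leshno, J. D. (2016). A supply and demand framework for two-sided matching markets. *Journal of Political Economy* 124, 1235–1268.

Balkanski, E., Faenza, Y. and Périvier, N. (2023). The power of greedy for online minimum cost matching on the line. arXiv:2210.03166.

Barnard, M., Huling, J. D. and Wolfson, J. (2024). A unified framework for causal estimand selection. arXiv:2410.12093.

Bogomolnaia, A. and Moulin, H. (2001). A new solution to the random assignment problem. *Journal of Economic Theory* 100, 295–328.

Che, Y.-K. and Kojima, F. (2010). Asymptotic equivalence of probabilistic serial and random priority mechanisms. *Econometrica* 78, 1625–1672.

Cochran, W. G. and Rubin, D. B. (1973). Controlling bias in observational studies: a review. *Sankhyā A* 35, 417–446.

Gupta, A. and Lewi, K. (2012). The online metric matching problem for doubling metrics. *ICALP*.

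Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.

Kormos, M., van der Pas, S. and van der Vaart, A. (2023). Asymptotics of caliper matching estimators for average treatment effects. arXiv:2304.08373.

Li, L. and Greene, T. (2013). A weighting analogue to pair matching in propensity score analysis. *International Journal of Biostatistics* 9, 215–234.

Rubin, D. B. (1973). Matching to remove bias in observational studies. *Biometrics* 29, 159–183.

Sävje, F. (2022). On the inconsistency of matching without replacement. *Biometrika* 109, 551–558.

Sentenac, F., Noiry, N., Lerasle, M., Ménard, L. and Perchet, V. (2023). Online matching in geometric random graphs. arXiv:2306.07891.

Yang, M. and Yu, S. H. (2026). Optimal analysis of Greedy for stochastic online Euclidean matching: flat torus to the rescue. arXiv:2609.23947.

## Appendix A: Proof of Theorem 1

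We begin with basic properties of plans. For $t>0$, the set $\{T\ge t\}=\bigcap_{s<t}A_s$ is closed, and it equals $A_t$ except for countably many $t$. Indeed, if the two sets differ, some rational ball misses $A_t$ but meets every $A_s$ with $s<t$. Each ball can do this for at most one $t$.

For $t<1$, $A_t$ is the closure of $\bigcup_{s>t}A_s$, because $\rho_s\uparrow\rho_t$ as $s\downarrow t$. For each rational $s$,
$$\pi(t>s,\ y\in\mathbb R^d\setminus A_s)\le\rho_s(\mathbb R^d\setminus A_s)=0.$$
Hence, for a greedy plan, $\pi$-almost every triple satisfies
$$A_t=\{T\ge t\},\qquad y\text{ minimizes }c(x,\cdot)\text{ over }A_t\cup\{\partial\}.\tag{5}$$

Call a greedy plan *tie-free* if this minimizer is unique for $\nu$-almost every $(x,t)$. In random order, every greedy plan is tie-free. For fixed nonempty $A_t$, the function $\operatorname{dist}(\cdot,A_t)$ is differentiable almost everywhere. At a point of differentiability outside $A_t$, the nearest point is unique and the gradient has norm one. The level set at $\delta$ is therefore also null, and Fubini's theorem gives the claim.

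**Lemma 1 (comparison).** *Let $\pi,\pi'$ be greedy plans for $(\nu,\rho_0)$ and $(\nu',\rho_0')$ with the same caliper, where $\nu'\le\nu$ and $\rho_0'\ge\rho_0$. If one of the plans is tie-free, then $T\le T'$. If, in addition, the data are equal, then $\pi=\pi'$.*

*Proof.* For $\nu'$-almost every $(x,t)$, draw choices $y$ and $y'$ from the two conditional laws. If $y\in A_t'\cup\{\partial\}$ and $y'\in A_t\cup\{\partial\}$, then each is a minimizer over both sets, so $y=y'$.

Fix $s\in(0,1)$ and put $\mathcal E=\{T'<\min(T,s)\}\subset\mathbb R^d$. Suppose that $t\le s$ and $y'\in\mathcal E$. Then $T(y')>T'(y')\ge t$, so $y'\in A_t$. Thus either $y=y'$, or $y\notin A'_t\cup\{\partial\}$ and $T'(y)<t\le\min\{T(y),s\}$. In both cases $y\in\mathcal E$. Since $\mathcal E$ misses $A_s'$,
$$\rho_0(\mathcal E)\le\rho_0'(\mathcal E)=\pi'(t\le s,\ y'\in\mathcal E)\le\pi(t\le s,\ y\in\mathcal E).$$
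It follows that $\rho_s(\mathcal E)=0$.

For $t>s$, the open set $\{T'<s\}$ meets $A_t$ only inside $\mathcal E$. It is therefore $\rho_t$-null, and so it misses $A_t$. Letting $s\uparrow t$ gives $T'\ge t$ on $A_t$, whence $T\le T'$. With equal data, symmetry gives $T=T'$, and the first paragraph gives $y=y'$ almost surely. ∎

**Lemma 2 (limits).** *Suppose that the empirical treated and control measures of a sequence of samples converge weakly to $\nu$ and $\rho_0$. Let the calipers satisfy $\delta_n\to\delta$, with $\delta_n=\infty$ if $\delta=\infty$. Then $(\pi_n)$ is tight and every limit point is a greedy plan.*

*Proof.* Tightness follows from that of the two empirical measures. Pass to a subsequence with $\pi_n\to\pi$. The time marginal has no atoms, so the unused measures $\rho_{n,s}$ converge weakly to $\rho_s$ for every $s$. Thus $\pi$ is a plan, and $c(x,y)\le\delta$ almost everywhere.

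Take $u\in A_s$ and $\varepsilon>0$. For large $n$, some control within $\varepsilon$ of $u$ is unused at time $s$. The open set
$$\{t<s,\ c(x,y)>|x-u|+2\varepsilon\}$$
is then $\pi_n$-null, and hence $\pi$-null. Let $s$ and $\varepsilon$ be rational and let $u$ range over a countable dense subset of $A_s$. Almost everywhere, we obtain $c(x,y)\le\operatorname{dist}(x,A_s)$ for all rational $s>t$. Letting $s\downarrow t$ gives (1). ∎

**Lemma 3 (deletion).** *Deleting one unit changes $M_j$ for at most one other unit $j$.*

*Proof.* Run the algorithm with and without the unit. Deleting a control makes the unused sets differ by one element at the start. Deleting a treated unit makes them differ by at most one element just after its turn.

Suppose that they differ by a single control $y$. The next treated unit either makes the same choice in both runs or takes $y$ where it is available. In the latter case there are two possibilities in the other run. It may take some $y'$, after which the sets differ by $y'$ alone. Or it may be discarded, after which the runs coincide. The only other unit whose status can differ is that discarded unit, or the control by which the final sets differ. ∎

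*Proof of Theorem 1.* The empirical measures converge weakly almost surely. Lemmas 1 and 2 therefore give existence, uniqueness in random order, and convergence of $\pi_n$ whenever the plan is unique.

For (2), truncation and scaling reduce the problem to $|\xi|\le1$. Let $F_n$ be its left side. By Lemma 3, replacing one unit changes $F_n$ by at most $4/n$. McDiarmid's bounded differences inequality gives
$$P(|F_n-EF_n|>u)\le2e^{-nu^2/8}.\tag{6}$$

Put $\xi_z(v)=E(\xi\mid V=v,Z=z)$. Let $h_{z,n}\le f_z$ be the density of the expected empirical measure of matched units in group $z$. The matching depends only on the triples $(V_i,Z_i,U_i)$, so $EF_n=\sum_z\int\xi_zh_{z,n}$. By bounded convergence, $h_{z,n}\to h_z$ weakly as measures. Approximating $\xi_z$ in $L^1(f_z)$ by bounded continuous functions proves (2), and (3) follows.

Now assume Condition F. Write $\theta=(B,\delta)\in\mathbb R^K$, omitting $\delta$ if it is infinite. Let $F_n(\theta')$ be the statistic when matching uses $\theta'$.

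First take a deterministic sequence $\theta_n\to\theta$, with corresponding $f_{z,n}$ and $\xi_{z,n}$. Invertible affine changes of variable act continuously on $L^1$. Conditioning on $Z$ and the remaining coordinates of $X$, dominated convergence gives $f_{z,n}\to f_z$ and $\xi_{z,n}f_{z,n}\to\xi_zf_z$ in $L^1$. Since $h_{z,n}\le f_{z,n}$,
$$\Big|\int(\xi_{z,n}-\xi_z)h_{z,n}\Big|\le\|\xi_{z,n}f_{z,n}-\xi_zf_z\|_1+\|f_{z,n}-f_z\|_1\to0 .$$
Lemma 2 and the same approximation show that $EF_n(\theta_n)$ tends to the right side of (2).

Next cover a small compact neighborhood of $\theta$ by an $n^{-4}$-net with $O(n^{4K})$ points. At a net point with caliper $\delta'$, call a pair or triple of distinct units *critical* if one of
$$\big||V_i-V_j|-|V_i-V_k|\big|,\qquad\big||V_i-V_j|-\delta'\big|,\qquad|V_i-V_j|$$
is at most $Cn^{-4}$, for a large constant $C$. The scores have uniformly bounded densities and supports, so each such event has probability $O(n^{-4})$. By independence, the probability of $J$ disjoint critical sets is $O(n^{-J})$.

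Take $J=4K+1$. With probability tending to one, at every net point a maximal disjoint family of critical sets covers fewer than $3J$ units. After these units are deleted, every comparison made by the algorithm has the same result throughout the $n^{-4}$-ball around that point. By Lemma 3, $F_n$ differs from its value at the net point by at most $12J/n$ on this ball. Apply (6) and a union bound over the net. Together with the convergence of $EF_n(\theta_n)$ along every deterministic sequence, this proves (2) for $F_n(\hat\theta)$. ∎

## Appendix B: Proof of Theorem 2

By (5), up to null sets, $(x,t)$ is matched exactly if and only if $t<T(x)$. The exact pairs therefore have density $Tf_1$, and
$$h_z\ge Tf_1,\qquad\int(h_z-Tf_1)=pq\qquad(z=0,1).\tag{7}$$

**(a)** If $q=0$, then (7) gives $h_0=h_1$. Almost every inexact pair has $T(x)<t\le T(y)$. Hence, when $q>0$,
$$\int T(h_0-h_1)=\int_{y\ne\partial}\{T(y)-T(x)\}\,d\pi>0 .$$

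**(b)** If $e\le1/2$, matching every treated unit exactly is a greedy plan. If $f_0=t^*f_1$ with $t^*<1$, it is greedy to match exactly until $t^*$ and discard afterward. By uniqueness, $q=0$ in both cases.

Conversely, let $q=0$. For almost every $t$, the open set $\{x\in\Omega:0<\operatorname{dist}(x,A_t)<\delta\}$ is null, and thus empty. So $A_t\cap\Omega$ is both open and closed in $\Omega$. By connectedness and monotonicity, there is a $t^*\in[0,1]$ such that $A_t\supset\Omega$ for $t<t^*$ and $\rho_t=0$ for $t>t^*$. The measure $\rho_{t^*}$ has density $f_0-t^*f_1\ge0$. If $t^*=1$, then $e\le1/2$. Otherwise $\rho_{t^*}=0$ by right continuity, so $e$ is constant.

**(c)** Fix $u\in\mathbb R^d$ and put $\alpha=e^{L|u|}$. The treated and control densities $f_1(\cdot-u)$ and $f_0(\cdot-u)$ have depletion time $T(\cdot-u)$.

The densities $\alpha^{-1}f_1$ and $\alpha f_0$ have depletion time $\min(1,\alpha^2T)$. Their greedy plan is obtained by restricting $\pi$ to $t\le\alpha^{-2}$, multiplying time by $\alpha^2$, and multiplying mass by $\alpha$.

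Since $\alpha^{-1}f_1\le f_1(\cdot-u)$ and $\alpha f_0\ge f_0(\cdot-u)$, Lemma 1 gives
$$T(y-u)\le e^{2L|u|}T(y).$$
Almost every matched triple thus satisfies $t\le T(y)\le e^{2L\delta}T(x)$, so $h_1\le e^{2L\delta}Tf_1$. By (7), $q\le1-e^{-2L\delta}\le2L\delta$. Each inexact pair contributes at most $\operatorname{Lip}(\mu_0)\delta$ to the bias, which proves the first displayed bound.

We have $h_0=f_0$ on $\{T<1\}$ and $h_1=f_1$ on $\{T=1\}$. So both $m$ and $h_1$ lie between $Tf_1$ and $\max(h_0,h_1)$, and (7) gives $\|h_1-m\|_1\le2pq$. After normalization, the distance is at most $4q\le8L\delta$. ∎

## Appendix C: Proof of Theorem 3

**(a)** Since $\kappa\ge f_1/\bar F_1$, we have $\int_a^r\kappa=\infty$. Thus $S(a)$ is a weighted average of $R$ over $(a,r)$. Consequently $S<R$ and $S'=\kappa(S-R)<0$ on $I$.

Under the stated plan, exact matches use density $\min\{t,S(y)\}f_1(y)$ by time $t$. While the front is inside $I$, it receives mass $G\{a(t)\}\,dt$. Changing variables by $t=S(y)$ shows that it uses density $G|S'|=f_0-Sf_1$ on $(a(t),r)$. Hence $\rho_t$ has density
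$$(f_0-tf_1)\,1_{(l,a(t))}.$$
This is positive on $(l,a(t))$, because $t<S<R$ there. So $A_t$ is the closure of that interval, and the plan is greedy. It is the unique greedy plan by Theorem 1. Integrating over $t$ gives $h_0$ and $h_1$.

**(b)** Take any greedy plan and index time by the current treated location $x$. Let $A^x$ be the support of the unused controls after all treated units above $x$ have been processed. Put $\alpha(x)=\sup A^x$, with $\sup\emptyset=l$. The function $\alpha$ is nondecreasing in $x$.

First, $\alpha(x)\le x$ for $x\ge b$. Treated units located in $A^x\cap(x,r)$ were matched exactly, while $f_1>f_0$ on that set. The set is therefore Lebesgue null. It carries all the unused mass above $x$, so no such mass remains. Consequently
$$x_1=\sup\{x\in I:\alpha(x)>x\}\le b,$$
again with $\sup\emptyset=l$.

For $x>x_1$, a treated unit at $x$ takes $\alpha(x)$ or is discarded. The controls above $\alpha(x)$ have all been used, and those below it are untouched. The matched mass so far is thus $\tilde Q(x)=\bar F_0\{\alpha(x)\}$.

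The caliper forces $\tilde Q(x)\le\bar F_0(x-\delta)$. The discarded mass $D=\bar F_1-\tilde Q$ grows, as $x$ decreases, only where equality holds. Skorokhod's reflection lemma states that if $\phi$ is continuous and initially nonnegative, there is a unique continuous nondecreasing $D$, starting at zero, that keeps $\phi+D\ge0$ and grows only when $\phi+D=0$. That function is the running supremum of $(-\phi)_+$. Applied to $\phi(x)=\bar F_0(x-\delta)-\bar F_1(x)$ with $x$ decreasing, it gives $\tilde Q=Q$ on $[x_1,r)$.

On this range, $Q(x)\ge\bar F_0(x)$, with equality for $x\in I$ exactly when $\alpha(x)=x$. Suppose that equality holds at some $x\le b$. The remaining problem has $f_1<f_0$ on $(l,x)$, so exact matching is a tie-free greedy plan for it. By Lemma 1 it is the actual continuation, which forces $x=x_1$.

Conversely, if $x_1>l$, the definition of $x_1$ and monotonicity give $\alpha(x_1)=x_1$. Thus $x_1=x_0$. Above $x_0$, the function $Q$ determines both the matched density and the partner $\alpha(x)$. Below $x_0$, matching is exact. This proves uniqueness and the formulas. ∎

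## Appendix D: Proof of Theorem 4

Here $c$ and $C$ denote positive constants that may change between occurrences. We study
$$N(\hat\tau-\tau^*)=\sum_iM_i\{Z_i(Y_i-\tau^*)-(1-Z_i)Y_i\}.$$
Before matching, remove the $k=\lceil n^{2/5}\rceil$ controls with the largest scores. By Lemma 3, this changes the sum by $O(k)=o(\sqrt n)$ and leaves the limits in Theorem 1 unchanged. We work with this modified sample.

Let $\hat a(t)$ be the largest control score unused just before time $t$, or $l$ if there is none. Put $\hat a=\hat a(1)$.

**Step 1: the front converges.** We show that $\sup_t|\hat a(t)-a(t)|\to0$ almost surely. Weak convergence of the unused measures gives $\liminf\hat a(t)\ge a(t)$.

For the upper bound, fix $t>0$ and $0<\varepsilon<\delta$. Choose $s<t$ with $a(s)<a(t)+\varepsilon$. Only $o(n)$ controls above $a(s)$ are unused at time $s$. Suppose that $\hat a(t)>a(t)+3\varepsilon$. Then every treated unit with time in $(s,t)$ and score within $\varepsilon$ of $\hat a(t)$ takes one of those controls. By the Glivenko–Cantelli theorem, there are at least $cn$ such treated units, a contradiction. Monotonicity and continuity of $a(\cdot)$ make the convergence uniform.

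**Step 2: matches below the front are nearly exact.** Put $\epsilon_n=(\log n)/n$. For an interval $J\subset[l,r]$, let $N_0(J)$ count its controls, including those removed. Let $N_1(J,t)$ count its treated units with time less than $t$. Bernstein's inequality and a union bound over a grid of mesh $1/n$ show that, with probability tending to one,
$$\Big|\frac{N_0(J)-N_1(J,t)}n-\int_Jf_1(R-t)\Big|\le C\big(\sqrt{|J|\epsilon_n}+\epsilon_n\big)\tag{8}$$
for all $J$ and $t$.

We claim that, with probability tending to one, every control $y$ unused just before any time $t$ satisfies
$$R(y)-t\ge c\,(r-y+n^{-3/10}).\tag{9}$$
Put $w=r-y$ and $\delta_0=\min(\delta,r-l)/2$. If $w\ge\delta_0$, Step 1 and $t\le S\{a(t)\}$ give $t\le S(y)+o(1)$ uniformly. Since $R-S\ge c$ on $[l,r-\delta_0]$, (9) follows.

If $w<\delta_0$, every earlier treated unit above $y$ took a control above $y$. Hence $N_1((y,r],t)\le N_0((y,r])-k$. Using (8) and $R'\le-c$,
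$$\frac kn\le\{R(y)-t\}\int_y^rf_1-cw^2+C(\sqrt{w\epsilon_n}+\epsilon_n).$$
By Young's inequality, the last term is at most $cw^2/2+C\epsilon_n^{2/3}$, and $\epsilon_n^{2/3}=o(k/n)$. Thus $R(y)-t\ge c\{w+k/(nw)\}$, which implies (9).

Now take a treated unit $(x,t)$ with $x\le\hat a(t)$. Let $y$ be the first unused control at or above $x$. Let $J$ be the open interval from the preceding unused control, or from $l$ if there is none, to $y$. Every control in $J$ was taken by an earlier treated unit in $J$, since any outside unit had a closer endpoint available. So $N_0(J)\le N_1(J,t)$.

By (8), (9) and monotonicity of $R$,
$$|J|\le C\epsilon_n(r-y+n^{-3/10})^{-2}=o(n^{-3/10}).$$
The unit is therefore matched, at distance at most $C\epsilon_n(r-x+n^{-3/10})^{-2}$. The sum of these bounds over all treated units has expectation $O(n^{3/10}\log n)$. We conclude that, with probability tending to one, all treated units arriving below the front are matched, and their total matching distance is $o_p(\sqrt n)$.

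**Step 3: an exact martingale.** Let $g$ be bounded, and let $\tilde W$ solve (4) on all of $[l,r]$. The coefficient $f_1(a+\delta)/G(a)$ is bounded, so $\tilde W$ is Lipschitz. Define
$$\Psi(x,a)=\{g(x)-\tilde W(x\wedge a)\}1\{x\le a+\delta\}.$$
Then
$$H(a):=\int\Psi(x,a)f_1(x)\,dx=\int_l^{a+\delta}gf_1-\int_l^a\tilde Wf_1-\tilde W(a)G(a).$$
This function is Lipschitz. By (4), almost everywhere,
$$H'(a)=f_1(a+\delta)\{g(a+\delta)-\tilde W(a)\}-G(a)\tilde W'(a)=0 .$$
So $H$ is constant.

Condition on the treatments, times and control scores, and reveal the treated scores in time order. Because $H$ is constant, the variables
$$\Psi\{V_i,\hat a(U_i)\}-\Psi\{V_i,a(U_i)\},\qquad Z_i=1,$$
are martingale differences. Their conditional variances are at most $C|\hat a(U_i)-a(U_i)|$. By Step 1 and bounded convergence, their sum is $o_p(\sqrt n)$.

A treated unit above $\hat a(U_i)$ takes that control exactly when it lies within the caliper. Step 2 handles the other treated units. Summing over matched pairs $(i,j)$, with $i$ treated, we obtain
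$$\sum_{(i,j)}\{g(V_i)-\tilde W(V_j)\}=\sum_iZ_i\Psi\{V_i,a(U_i)\}+o_p(\sqrt n).\tag{10}$$

**Step 4: the final front.** The control at $\hat a$ is never used, so no pair straddles it. All retained controls above it are matched. By Step 2, for every Lipschitz $\varphi$,
$$\sum_{(i,j)}\varphi(V_j)=\Lambda_n(\varphi,\hat a)+o_p(\sqrt n),\tag{11}$$
where
$$\Lambda_n(\varphi,u)=\sum_i\varphi(V_i)\big[(1-Z_i)1\{V_i>u\}+Z_i1\{V_i<u\}\big].$$
Put $\lambda(\varphi,u)=E\Lambda_n(\varphi,u)/n$. The empirical process bound for half-lines gives $\sup_u|\Lambda_n-n\lambda|=O_p(\sqrt n)$.

Apply (10) with $g=0$ and a positive solution $W_0$ of (4), and apply (11) with $\varphi=W_0$. By Theorem 3(a), the summands on the right of (10) have mean $-\int W_0h_0=-\lambda(W_0,a^*)$. Hence
$$\lambda(W_0,\hat a)-\lambda(W_0,a^*)=O_p(n^{-1/2}).$$
The derivative of $\lambda(W_0,\cdot)$ at $a^*$ is $W_0(a^*)\{f_1(a^*)-f_0(a^*)\}$, which is nonzero because $a^*<b$. Together with Step 1, this gives $\hat a-a^*=O_p(n^{-1/2})$.

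**Step 5: linearization.** Take $g=\mu_1-\tau^*$ and the solution with $\tilde W(a^*)=\mu_0(a^*)$. The function $\varphi=\tilde W-\mu_0$ is Lipschitz and vanishes at $a^*$. Only $o_p(n)$ scores lie between $\hat a$ and $a^*$, so Step 4 gives
$$\Lambda_n(\varphi,\hat a)-\Lambda_n(\varphi,a^*)=o_p(\sqrt n).$$
Add (10) and (11), and use $a(U_i)\ge a^*$, to obtain
$$\sum_{(i,j)}\{\mu_1(V_i)-\tau^*-\mu_0(V_j)\}=\sum_i\psi_i+o_p(\sqrt n).$$
The $\psi_i$ are bounded, independent and identically distributed. Since $h_0=f_0$ above $a^*$ and $W=\mu_0$ below it,
$$E\psi=\int(\mu_1-\tau^*)h_1-\int Wh_0+\int(W-\mu_0)h_0=0 .$$

The remaining part of $N(\hat\tau-\tau^*)$ is $\sum_iM_i(2Z_i-1)\{Y_i-\mu_{Z_i}(V_i)\}$. Given all scores, treatments and times, its terms are independent, bounded and centered. By (2), its conditional variance divided by $n$ tends in probability to $\int(\sigma_0^2h_0+\sigma_1^2h_1)$. The conditional Lindeberg theorem shows that, after division by $\sqrt n$, it is asymptotically normal and independent of $n^{-1/2}\sum_i\psi_i$. Finally, $N/n\to p$, and Slutsky's theorem completes the proof. ∎
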